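\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\RD}{R_\Delta}

\title{The degree Ramsey number of long cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{degree Ramsey number} $\RD(H;s)$ is the least maximum degree of a graph that contains a monochromatic copy of $H$ however its edges are colored with $s$ colors.
For even cycles, Kinnersley, Milans and West [\emph{Combin. Probab. Comput.} \textbf{21} (2012), 229--253] and Jiang, Milans and West [\emph{European J. Combin.} \textbf{34} (2013), 414--423] proved that $4\le \RD(C_n;2)\le 96$ and $2s\le \RD(C_n;s)\le 16s^6$.
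We close both gaps for long cycles.
For two colors, $\RD(C_n;2)=5$ for every sufficiently large even $n$.
For many colors the answer depends on the divisors of $n$: it is asymptotic to $\frac{2q}{q-1}s$, where $q$ is the least positive integer not dividing $n/2$.
For long odd cycles and two colors we lower the upper bound from $3458$ to $20$.
\end{abstract}

\section{Introduction}

For graphs $G$ and $H$ we write $G\to_s H$ if every coloring of $E(G)$ with $s$ colors contains a monochromatic copy of $H$.
The \emph{degree Ramsey number} of $H$ is
\[
\RD(H;s)=\min\{\Delta(G): G\to_s H\},
\]
where $\Delta(G)$ is the maximum degree of $G$. We abbreviate $\RD(H;2)$ to $\RD(H)$.
This parameter goes back to Burr, Erd\H{o}s and Lov\'asz~\cite{BEL} and was studied systematically by Kinnersley, Milans and West~\cite{KMW}.
It equals $4$ for long paths~\cite{ADOV,Tho}, but much less is known for the cycle $C_n$.
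For even $n$, the results of~\cite{KMW} and of Jiang, Milans and West~\cite{JMW} give
\[
4\le \RD(C_n)\le 96\qquad\text{and}\qquad 2s\le \RD(C_n;s)\le 16s^6 .
\]
For odd $n$ they give $5\le \RD(C_n)\le 3458$.
The constants $96$ and $3458$ are still the ones quoted in the recent paper~\cite{CM}. Thus the following question has remained open.

\begin{question}[see~\cite{JMW,KMW}]\label{que}
What is the degree Ramsey number of a long cycle?
\end{question}

We answer Question~\ref{que} for even cycles, exactly for two colors and asymptotically for many colors.

\begin{theorem}\label{thm:two}
If $n$ is even and sufficiently large, then $\RD(C_n)=5$.
\end{theorem}

For even $n$, let $q(n)$ be the least positive integer that does not divide $n/2$. Note that $q(n)\ge2$.

\begin{theorem}\label{thm:many}
Let $s\ge2$, let $n$ be even and sufficiently large in terms of $s$, and let $q=q(n)$. Then
\[
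\Big(\frac{2q}{q-1}-o(1)\Big)s\;\le\;\RD(C_n;s)\;\le\;2s+1+\Big\lfloor\frac{2s-2}{q-1}\Big\rfloor ,
\]
where the term $o(1)$ tends to $0$ as $s\to\infty$, uniformly in $n$.
\end{theorem}

The two bounds are asymptotically equal. So the value is about $4s$ if $n\equiv2\pmod 4$, about $3s$ if $n\equiv\pm4\pmod{12}$, and so on.
In particular, for large fixed $s$ the numbers $\RD(C_n;s)$ do not converge as $n$ runs through the even integers.
If $n$ has many divisors, we obtain further exact values.

\begin{corollary}\label{cor}
If $s$ is even and $n$ is a sufficiently large even integer with $q(n)\ge 2s$, then $\RD(C_n;s)=2s+1$.
\end{corollary}

For odd cycles we narrow the gap but do not close it.

\begin{theorem}\label{thm:odd}
If $n$ is odd and sufficiently large, then $6\le \RD(C_n)\le 20$.
\end{theorem}

All upper bounds come from one structural result. It says that, in a suitable range of girth and order, divisibility is essentially the only way to avoid $C_n$.
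The \emph{surplus} of a graph $F$ is $\sigma(F)=e(F)-v(F)$, its number of edges minus its number of vertices.
A \emph{branch vertex} is a vertex of degree at least $3$.
A \emph{thread} is a path between two distinct branch vertices whose inner vertices have degree $2$.
If $F$ has a cycle, its \emph{period} $p(F)$ is the greatest common divisor of its cycle lengths.
Throughout the paper
\[
\lambda=n^{1/10},
\]
and a graph is \emph{admissible} if it has at most $2^\lambda$ vertices and girth at least $\log^2 n$.

\begin{theorem}\label{thm:structure}
Let $D\ge1$ and $0<\eps<1$, and let $n$ be sufficiently large.
Every admissible graph $F$ with $\Delta(F)\le D$ and without a copy of $C_n$ has a possibly empty subgraph $F'$ with the following properties.
\begin{enumerate}
\item[(a)] $\sigma(F')\ge\sigma(F'')-\eps v(F)$ for every subgraph $F''$ of $F$.
\item[(b)] Every component $K$ of $F'$ is the union of its threads. Its period $p(K)$ does not divide $n$, but divides twice the length of each thread of $K$.
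\end{enumerate}
\end{theorem}

Section~\ref{sec:overview} reviews related work and records two easy lower bounds.
Section~\ref{sec:lemmas} provides the host graphs and the tools for controlling the length of a cycle.
The theorems are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:conclusions} lists what remains open.
We write $\log$ for the logarithm to base $2$, and $e(X)$ for the number of edges inside a vertex set $X$.

\section{Overview and Observations}\label{sec:overview}

That $\RD(C_n;s)$ is bounded independently of $n$ goes back to the work of Haxell, Kohayakawa and \L uczak~\cite{HKL} on size-Ramsey numbers.
For short cycles, $\RD(C_3)=\RD(C_4)=5$~\cite{BEL,KMW}.
If $n$ is fixed and $s$ grows, the behavior differs from Theorem~\ref{thm:many}.
Kang and Perarnau~\cite{KP} proved $\RD(C_4;s)=\Theta(s^2)$, and Tait~\cite{Tait} gave superlinear lower bounds for every fixed even cycle.
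Hence the threshold for $n$ in Theorem~\ref{thm:many} has to depend on $s$.

A graph of maximum degree at most $2s-1$ satisfies $e(X)\le s(|X|-1)$ for every nonempty vertex set $X$. By the theorem of Nash-Williams~\cite{NW}, this condition means that the graph is a union of $s$ forests.

\begin{observation}[\cite{KMW}]\label{obs:forest}
$\RD(C_n;s)\ge2s$ for all $n\ge 3$.
\end{observation}

Haxell, Szab\'o and Tardos~\cite{HST} proved that there is a constant $C$ such that the vertices of every graph of maximum degree at most $5$ can be split into two parts, each inducing components of order at most $C$.
Color the edges between the parts red and the others blue. Then no monochromatic odd cycle is longer than $C$.

\begin{observation}\label{obs:odd}
If $n$ is odd and sufficiently large, then $\RD(C_n)\ge6$.
\end{observation}

For paths, a regular host of large girth works simply because its densest color class contains a cycle~\cite{ADOV}.
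We use similar hosts, but need a cycle of one prescribed length in a color class whose average degree may be barely above $2$.
Friedman and Krivelevich~\cite{FK} showed that expanders contain cycles of nearly any prescribed length, up to a bounded error.
Some error is unavoidable, since subdividing all edges equally multiplies all cycle lengths by the same factor. See~\cite{MS} for cycle lengths of expanders modulo an integer.

Our proof of Theorem~\ref{thm:structure} uses two known ideas.
We pass to expanding subgraphs by maximizing a penalized edge count, in the spirit of~\cite{KS,SS}.
We then correct the length of a cycle with a version of the adjusters of Liu and Montgomery~\cite{LM}.
The additional step is to include the period in the penalty. As a result, the available corrections generate every multiple of the period.
The lower bound in Theorem~\ref{thm:many} pulls back a fixed template along a random vertex labeling, a technique used in~\cite{KP,Tait}.

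\section{Preliminary Lemmas}\label{sec:lemmas}

In this section $n$ tends to infinity and all other parameters are fixed. Implied constants may depend on them.
For $0<x<1/k$ let
\[
I_k(x)=x\ln(kx)+(1-x)\ln\frac{1-x}{1-1/k}.
\]

\begin{lemma}\label{lem:host}
For every $d\ge1$ there is an admissible graph $G$ on $N=2^{\lfloor\lambda\rfloor}$ vertices with $\Delta(G)\le d$ and $e(G)=(d/2-o(1))N$.
If $0<x<1/k$ and $\frac d2I_k(x)>\ln k$, then $G$ can be chosen so that every partition of $V(G)$ into $k$ parts has at least $(xd/2-o(1))N$ edges inside the parts.
\end{lemma}

\begin{proof}
Take the union of $d$ independent, uniformly random perfect matchings on $N$ vertices.
For $2\le\ell<\log^2n$, the expected number of cycles of length $\ell$ in this multigraph is at most $N^\ell d^\ell(N-2\ell)^{-\ell}\le(2d)^\ell$.
So with high probability there are at most $\sqrt N$ such cycles in total. Delete one edge from each to obtain $G$.

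Fix a partition with parts of sizes $\pi_1N,\dots,\pi_kN$.
A random matching is obtained by pairing consecutive vertices in a random order.
The sequence of parts met in this order is distributed as $N$ independent samples from $\pi$, conditioned on part $i$ appearing exactly $\pi_iN$ times for each $i$.
This is the most likely vector of multiplicities, so the condition has probability at least $(N+1)^{-k}$.
Without the conditioning, the number of pairs inside parts, over all $d$ matchings, is binomial with parameters $dN/2$ and $\sum_i\pi_i^2\ge1/k$.
By Chernoff's bound, the probability that at most $xdN/2$ edges of the multigraph lie inside parts is therefore at most
\[
(N+1)^{kd}\exp\big(-\tfrac d2I_k(x)N\big)=o(k^{-N}).
\]
A union bound over all partitions completes the proof.
\end{proof}

Let $0<\eta<1$. A connected admissible graph $K$ is an \emph{$\eta$-core} if
\begin{enumerate}
\item[(C1)] $\sigma(K)\ge\eta v(K)$, and $K$ is the union of its threads, each of length at most $2/\eta$;
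\item[(C2)] at least $\eta|S|/\lambda$ edges leave each vertex set $S$ with $|S|\le v(K)/2$.
\end{enumerate}
For a connected admissible graph $K$ and an admissible graph $F$, define
\[
\omega_\eta(K)=1+\eta\Big(1+\frac{\log v(K)}{\lambda}+\frac1{p(K)}\Big),
\qquad
\Phi_\eta(F)=\sum_{K}\big(e(K)-\omega_\eta(K)v(K)\big).
\]
The sum runs over the components of $F$, and the term $1/p(K)$ is read as $0$ if $K$ is a tree.
We have $1+\eta\le\omega_\eta(K)\le1+3\eta$. Moreover, $\omega_\eta(K')\le\omega_\eta(K)$ for every connected subgraph $K'$ of $K$.

\begin{lemma}\label{lem:cores}
Let $F$ be admissible and let $F'$ maximize $\Phi_\eta$ among all subgraphs of $F$, including the empty one.
Then every component of $F'$ is an $\eta$-core, and $\sigma(F')\ge\sigma(F'')-3\eta v(F)$ for every subgraph $F''$ of $F$.
\end{lemma}

\begin{proof}
The inequality follows from $\sigma(F')\ge\Phi_\eta(F')\ge\Phi_\eta(F'')\ge\sigma(F'')-3\eta v(F)$.

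A component $K$ of $F'$ maximizes $\Phi_\eta$ among its own subgraphs.
Comparison with the empty graph gives $\sigma(K)\ge\eta v(K)$.
Deleting a vertex of degree at most $1$ would increase $\Phi_\eta$, so there is no such vertex.
Deleting $j$ consecutive vertices of degree $2$ changes $\Phi_\eta$ by at least $(1+\eta)j-(j+1)$, so $j\le1/\eta$.
As the girth exceeds $2/\eta$, this proves (C1).

Now let $|S|\le v(K)/2$ and delete all edges leaving $S$.
Each vertex of $S$ then lies in a component $K'$ with $\omega_\eta(K')\le\omega_\eta(K)-\eta/\lambda$.
Since $\Phi_\eta$ does not increase, at least $\eta|S|/\lambda$ edges were deleted.
\end{proof}

An \emph{antenna} is a rooted tree $T$ of depth at most $\lambda$ and order at most $n^5$, together with a subtree $T^0$ that contains the root, called the \emph{stem}.
We require that $v(T^0)\le\lambda n$ and that $T-V(T^0)$ has more than $n$ components, each of order at least $n^3$.

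\begin{lemma}\label{lem:antenna}
There is $r=O(\log n)$ such that the following holds for every $\eta$-core $K$.
For each thread of $K$ and each end $u$ of it, $K$ contains an antenna of depth at most $r$, rooted at $u$, whose only edge at $u$ lies on this thread. Moreover, $v(K)\ge n^{10}$.
\end{lemma}

\begin{proof}
Choose $j$ with $2n\le2^j<4n$. Let generation $0$ consist of the given thread, directed away from $u$.
Obtain generation $i+1$ by continuing each thread of generation $i$ along two other threads at its far end.
Generations $0,\dots,4j$ reach depth at most $r=(4j+1)\cdot2/\eta$, so by the girth condition they form a tree. It has $O(n^4)$ vertices.
Let generations $0,\dots,j-1$ form the stem, which has $O(n)$ vertices.
Its removal leaves $2^j$ components, each of order at least $2^{3j}$.
Running the same construction for $10j$ generations shows that $v(K)\ge n^{10}$.
\end{proof}

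\begin{lemma}\label{lem:link}
Let $K$ be an $\eta$-core with $\Delta(K)\le D$.
\begin{enumerate}
\item[(a)] $K$ has diameter $O(\lambda^2)$.
\item[(b)] Let $T_1,T_2$ be disjoint antennas in $K$ with roots $u_1,u_2$.
Let $Y$ and $W$ be vertex sets with $|Y|\le n^{5/2}$ and $|W|\le n$.
Suppose that, apart from the roots, $Y$ avoids both antennas and $W$ avoids both stems.
Then there is a $u_1$--$u_2$ path of length $O(\lambda^2)$ that starts with an edge of $T_1$ and has no inner vertex in $Y\cup W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ and $S$ be disjoint vertex sets with $2D\lambda|U|/\eta\le|S|\le v(K)/2$.
By (C2), $S$ has at least $\eta|S|/(D\lambda)$ neighbors outside $S$, and at least $\eta|S|/(2D\lambda)$ of them are not in $U$.
Since $v(K)\le2^\lambda$, a nonempty set of at least $2D\lambda|U|/\eta$ vertices of $K-U$ thus reaches more than $v(K)/2$ vertices within $O(\lambda^2)$ steps in $K-U$.
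So any two such sets are joined in $K-U$ by a path of length $O(\lambda^2)$. Taking $U=\emptyset$ gives (a).

For (b), let $U=Y\cup W\cup\{u_1,u_2\}$, and choose a component $A_i$ of $T_i-V(T_i^0)$ that misses $W$.
Then $A_i$ is disjoint from $U$ and has at least $n^3\ge2D\lambda|U|/\eta$ vertices.
Join $A_1$ to $A_2$ in $K-U$ as above, and continue from both ends of this path to the roots along $T_1$ and $T_2$.
The resulting walk contains the required path.
\end{proof}

A \emph{switch} consists of a cycle $Z$ of length at most $\lambda^3$ and two disjoint antennas that meet $Z$ exactly in their roots $u$ and $v$.
Its \emph{gap} is the absolute difference between the lengths of the two $u$--$v$ arcs of $Z$.
We write $|Z|$ for the length of a cycle or path $Z$. Below, being divisible by $0$ means being equal to $0$.

\begin{lemma}\label{lem:switch}
Let $K$ be an $\eta$-core with $\Delta(K)\le D$.
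\begin{enumerate}
\item[(a)] $p(K)$ divides the gap of every switch in $K$ and twice the length of every thread. In particular, $p(K)\le4/\eta$.
\item[(b)] If an integer $h\ge0$ does not divide $p(K)$, then $K$ contains a switch whose gap is at most $6/\eta$ and not divisible by $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r$ be as in Lemma~\ref{lem:antenna}.
A \emph{shortcut} of a cycle $Z$ is a path of length at most $2r$ that joins two vertices of $Z$ and has no edge and no inner vertex on $Z$.
Both arcs between its ends have length at least $\log^2n-2r>2r$. Hence it splits $Z$ into two shorter cycles.

Call $Z$ \emph{clean} if $|Z|\le\lambda^3$ and $Z$ has no shortcut.
Any two branch vertices of a clean cycle $Z$ are the roots of a switch with cycle $Z$.
Indeed, apply Lemma~\ref{lem:antenna} at each of them to a thread that is not part of $Z$.
If the antennas met each other, or met $Z$ outside their roots, there would be a shortcut.

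Every thread $P$ lies on a clean cycle.
To see this, grow antennas at both ends of $P$ along other threads. By the girth condition they are disjoint and meet $P$ only in their roots.
Lemma~\ref{lem:link}(b) with $Y=V(P)$ and $W=\emptyset$ yields a cycle of length $O(\lambda^2)$ through $P$.
A shortest cycle through $P$ has no shortcut, because one of the two resulting cycles would contain $P$.

\smallskip
(a) Given a switch with cycle $Z$, join its roots by Lemma~\ref{lem:link}(b) with $Y=V(Z)$ and $W=\emptyset$.
Together with the two arcs, this path forms two cycles whose lengths differ by the gap. So $p(K)$ divides the gap.
The ends of a thread of length $w$ on a clean cycle $Z$ are the roots of a switch with gap $\big||Z|-2w\big|$. Hence $p(K)$ divides $2w$.

\smallskip
(b) Suppose first that some thread, say from $v$ to $v'$, has a length $w$ with $h\nmid2w$.
Take a clean cycle $Z$ through it, oriented so that the thread runs from $v$ to $v'$.
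By (C1) there is a branch vertex $u$ on $Z$ such that the length $a$ of the arc from $u$ to $v$ satisfies $\big|2a-|Z|\big|\le2/\eta$. By the girth condition, $u\notin\{v,v'\}$.
The switches with roots $u,v$ and with roots $u,v'$ have gaps $\big|2a-|Z|\big|$ and $\big|2a+2w-|Z|\big|$.
Both are at most $6/\eta$, and one of them is not divisible by $h$.

Now suppose that $h$ divides twice the length of every thread.
Every element of the cycle space of $K$ is a union of threads. Hence the number of edges modulo $h$ is additive under symmetric differences in the cycle space.
Since $h\nmid p(K)$, some fundamental cycle of a breadth-first search tree has length not divisible by $h$.
Let $Z$ be a shortest cycle with $h\nmid|Z|$. Then $|Z|=O(\lambda^2)$ by Lemma~\ref{lem:link}(a), and $Z$ has no shortcut by additivity.
Let $v$ be a branch vertex on $Z$ and choose $u$ and $a$ as before.
Since $h\mid2a$, the gap $\big|2a-|Z|\big|$ is not divisible by $h$.
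\end{proof}

\section{Proofs of Theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:structure} (Structure)}

Let $\eta=\eps/3$ and let $F'$ maximize $\Phi_\eta$ among the subgraphs of $F$.
By Lemmas~\ref{lem:cores} and~\ref{lem:switch}(a), it remains to show that no component of $F'$ has a period dividing $n$.
Suppose that $K$ is a component whose period $p$ divides $n$. We find a copy of $C_n$ in $K$.

Let $\eta'=\eta^2/48$ and $M=6/\eta'$.
Choose a maximal family of vertex-disjoint switches in $K$ such that all gaps lie in $[1,M]$ and each value occurs as a gap at most $n$ times.
Let $A$ be the set of values that occur exactly $n$ times. Let $h=\gcd A$, with $h=0$ if $A$ is empty.

\begin{claim}\label{cl:gcd}
$h=p$.
\end{claim}

Let $X$ be the set of all vertices of the chosen switches. Then $|X|=O(n^6)=o(v(K))$.
Let $K^*$ maximize $\Phi_{\eta'}$ among the subgraphs of $K-X$. By Lemma~\ref{lem:cores}, its components are $\eta'$-cores and
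\begin{equation}\label{eq:star}
\sigma(K^*)\ge\sigma(K)-D|X|-3\eta'v(K)\ge\sigma(K)-\frac{\eta^2}{10}v(K)>0 .
\end{equation}
In particular, $K^*$ is not empty.
By the maximality of the family, every switch in $K^*$ with a gap in $[1,M]$ has its gap in $A$.
So Lemma~\ref{lem:switch}(b) shows that $h$ divides the period of every component of $K^*$. Thus $h>0$.
Moreover, $p\mid h$ by Lemma~\ref{lem:switch}(a).

Assume that $h\ne p$. Then every component $K'$ of $K^*$ has period at least $2p$, and so
\[
\omega_\eta(K')\le\omega_\eta(K)-\frac{\eta}{2p}\le\omega_\eta(K)-\frac{\eta^2}{8}.
\]
As $\omega_\eta(K)-1-\eta^2/8>0$ and $v(K^*)\le v(K)$, inequality~\eqref{eq:star} gives
\[
\Phi_\eta(K^*)\ge\sigma(K^*)-\Big(\omega_\eta(K)-1-\frac{\eta^2}8\Big)v(K)>\sigma(K)-(\omega_\eta(K)-1)v(K)=\Phi_\eta(K).
\]
This contradicts the choice of $F'$ and proves Claim~\ref{cl:gcd}.

\medskip
List the chosen switches with gap in $A$ as $S_1,S_2,\dots$, so that their gaps run through $A$ cyclically. There are at least $n$ of them.
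Let $u_i,v_i$ be the roots of $S_i$, and let $Q_1$ be the shorter $u_1$--$v_1$ arc of $S_1$.
Suppose that we have a $u_1$--$v_i$ path $Q_i$ with $|Q_i|<n-\sqrt n$.
Join $v_i$ to $u_{i+1}$ by Lemma~\ref{lem:link}(b), and append the shorter arc of $S_{i+1}$ to obtain $Q_{i+1}$.
In this application $W=V(Q_i)$, and $Y$ consists of the cycles of all listed switches and of all their stems except the two in use.
The hypotheses hold because $|Y|=O(\lambda n^2)$ and because each stem belongs to $Y$ until it is used.

Each step adds at least $1$ and at most $\lambda^3$ edges.
So the process stops at some $k$ with $\lambda^7/2\le k\le n$ and $n-\sqrt n\le|Q_k|\le n-\sqrt n+\lambda^3$.
Join $v_k$ to $u_1$ in the same way. This gives a cycle $C$ with
\[
\sqrt n/2\le n-|C|\le\sqrt n .
\]
Both $n$ and $|C|$ are divisible by $p=\gcd A$, and the elements of $A$ are at most the constant $M$.
Hence $n-|C|=\sum_{\delta\in A}c_\delta\,\delta$ for some integers $0\le c_\delta\le\sqrt n=\lambda^5$.
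Each $\delta\in A$ is the gap of at least $\lfloor k/M\rfloor\ge\lambda^5$ of the switches $S_1,\dots,S_k$.
In $c_\delta$ of them, replace the shorter arc by the longer one, whose inner vertices are not on $C$.
The result is a copy of $C_n$, a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm:two} (Two colors)}

\begin{proof}[Proof of the upper bound]
We have $\frac52I_2(0.1)>0.9>\ln2$.
So Lemma~\ref{lem:host} gives an admissible graph $G$ on $N$ vertices with $\Delta(G)\le5$ and $(5/2-o(1))N$ edges, in which every bipartition has at least $(1/4-o(1))N$ edges inside its parts.
Suppose that $G$ is the edge-disjoint union of spanning subgraphs $F_1,F_2$ without a copy of $C_n$.
Let $F_1',F_2'$ be given by Theorem~\ref{thm:structure} with $\eps=1/1000$.
Since $n$ is even, all their components have period at least $3$. Hence no thread has length $1$.

Let $B$ be the set of vertices that are branch vertices of $F_1'$ or of $F_2'$, and let $W=V(G)\setminus B$.
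Write $|B|=N/2+\beta$ and $|W|=N/2-\beta$. Comparing the degree sums of $B$ and $W$ in $G$ gives
\begin{equation}\label{eq:deg}
e(B)-e(W)=5\beta+o(N).
\end{equation}

Every vertex of $F_i'$ in $W$ is an inner vertex of a thread.
So these vertices induce in $F_i'$ a disjoint union of paths, each joined to $B$ by exactly two edges of $F_i'$.
Let $c_i$ be the number of these paths, and let $c=c_1+c_2$.
The graph $F_i'\cup F_i[W]$ has surplus $\sigma(F_i')+\sigma(F_i[W])+c_i$.
So $\sigma(F_i[W])+c_i\le\eps N$ by Theorem~\ref{thm:structure}(a). Summing over both colors yields
\begin{equation}\label{eq:W}
c+e(W)\le2|W|+2\eps N=N-2\beta+2\eps N .
\end{equation}

Suppose that $F_i'$ has $b_i$ branch vertices, $m_i$ vertices of degree $2$ in $B$, and $e_i$ edges inside $B$.
Each of these edges has an end of degree $2$, so $e_i\le2m_i$. Therefore
\[
\sigma(F_i')=c_i+e_i-m_i-b_i\le c_i+e_i/2-b_i .
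\]
We have $b_1+b_2\ge|B|$ and $e_1+e_2\le e(B)$.
Theorem~\ref{thm:structure}(a) with $F''=F_i$ gives $\sigma(F_1')+\sigma(F_2')\ge e(G)-2N-2\eps N\ge N/2-3\eps N$. Hence
\begin{equation}\label{eq:B}
c+e(B)/2\ge N+\beta-3\eps N .
\end{equation}

Subtracting~\eqref{eq:W} from~\eqref{eq:B} gives $e(B)/2-e(W)\ge3\beta-5\eps N$.
Multiplying by $10$ and eliminating $\beta$ with~\eqref{eq:deg}, we obtain
\[
e(B)+4e(W)\le50\eps N+o(N)=N/20+o(N).
\]
This contradicts $e(B)+e(W)\ge(1/4-o(1))N$. Thus $G\to_2C_n$.
\end{proof}

\begin{proof}[Proof of the lower bound]
Suppose that $G\to_2C_n$ and $\Delta(G)\le4$. Choose such a $G$ with the fewest edges and without isolated vertices, and let $v=v(G)\ge n$.
At least three edges leave every nonempty proper subset $X$ of $V(G)$.
Otherwise we could color $G[X]$ and $G-X$ without a monochromatic $C_n$, and give distinct colors to the edges between them.
It follows that $e(X)\le2|X|-2$ for every such $X$.
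As $G$ is not a union of two forests, the theorem of Nash-Williams gives $e(G)\ge2v-1$.

Greedily choose a set $J$ of at least $v/17$ vertices with pairwise distance at least $3$.
The edges incident to $J$ form a forest, so they lie in a spanning tree $T$ of $G$.
Let $H$ be obtained from $G$ by deleting $E(T)$ and $J$. Then $\Delta(H)\le3$ and $e(H)\ge v$, so $\sigma(H)\ge v/17$.

\begin{claim}\label{cl:short}
Every subgraph $H'$ of $H$ with $\sigma(H')\ge v/25$ has a cycle whose length is at most $v/100$ and different from $n$.
\end{claim}

Suppose not. We find a subgraph with surplus at least $v/50$ and girth greater than $v/200$.
For large $n$ this is impossible, since a graph on at most $v$ vertices with average degree at least $2.04$ has girth $O(\log v)$~\cite{AHL}.

If $n>v/200$, then $H'$ itself is such a subgraph. Otherwise all cycles of length at most $2n$ in $H'$ have length $n$.
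Take a maximal family of vertex-disjoint $n$-cycles in $H'$ and delete two opposite edges from each. This removes at most $2v/n\le v/50$ edges.
Any other $n$-cycle $Z'$ of $H'$ meets a member $Z$ of the family, and shares an edge with it because $\Delta(H')\le3$.
Let $P$ be a subpath of $Z'$ with both ends on $Z$ and no edge or inner vertex on $Z$.
All three cycles of $Z\cup P$ have length $n$, so $P$ and both arcs of $Z$ between its ends have length $n/2$.
Since $Z'$ has an edge on $Z$, it contains only one such path $P$.
So $Z'$ contains one of the two arcs, and therefore a deleted edge.
Thus no cycle of length at most $v/100$ remains, which proves Claim~\ref{cl:short}.

\medskip
Since $1/17-1/100>1/25$, two applications of Claim~\ref{cl:short} give edge-disjoint cycles $Z_1,Z_2$ in $H$, neither of length $n$.
The graph $G'=G-E(Z_1)-E(Z_2)$ contains $T$ and is therefore connected.
Let $M_i$ be the cycle matroid of the multigraph obtained from $G'$ by identifying the vertices of $Z_i$, and let $r_i$ be its rank function.
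By Edmonds' matroid partition theorem~\cite{Edm}, $E(G')$ splits into sets $E_1,E_2$ with $E_i$ independent in $M_i$, provided that $|A|\le r_1(A)+r_2(A)$ for all $A\subseteq E(G')$.

Both ranks are additive over the components of the subgraph of $G'$ formed by $A$. So we may assume that $A$ forms a connected graph on a vertex set $X$.
With $z_i=|X\cap V(Z_i)|$, we have $r_i(A)=|X|-\max\{1,z_i\}$.
If $f$ edges of $G'$ leave $X$, then counting degrees gives
\[
|A|\le2|X|-z_1-z_2-\lceil f/2\rceil .
\]
This suffices if $z_1,z_2\ge1$.
If exactly one $z_i$ is zero, then $X\ne V(G)$, so $f\ge1$, which suffices.
If both are zero, then $X\ne V(G)$ and all edges of $G$ leaving $X$ lie in $G'$. So $f\ge3$, which suffices again.

Give color $i$ to $E(Z_i)\cup E_i$. The only monochromatic cycles are $Z_1$ and $Z_2$, contradicting $G\to_2C_n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:many} (Many colors)}

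\begin{proof}[Proof of the upper bound]
Let $g=\min\{q,2s\}$ and $d=2s+1+\lfloor(2s-2)/(g-1)\rfloor$. Then $d$ equals the claimed bound, and $(g-1)d+2>2gs$. Hence
\[
1\le\rho:=\frac{gd}{(g-1)d+2}<\frac d{2s}.
\]
There are finitely many possible values of $g$, so we can fix $\eps>0$ depending only on $s$ with $\rho+2\eps<d/(2s)$.
Let $G$ be given by Lemma~\ref{lem:host} for this $d$.
In any $s$-coloring of $E(G)$, the spanning subgraph $F$ formed by a largest color class has $\sigma(F)\ge(d/(2s)-1-o(1))N$.
Suppose that $F$ has no copy of $C_n$, and let $F'$ be given by Theorem~\ref{thm:structure}.

Let $K$ be a component of $F'$ with $t$ threads and $b$ branch vertices.
If a thread has length $w$, then $p(K)\mid2w$ and $p(K)\nmid n$, so $2w\nmid n$ and $w\ge q\ge g$.
Thus $e(K)\ge gt$. Since $b\ge2t/d$, we get
\[
\sigma(K)=t-b\le\Big(1-\frac2d\Big)\frac{e(K)}g ,
\]
which rearranges to $e(K)\le\rho\,v(K)$.
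Therefore $\sigma(F)\le\sigma(F')+\eps N\le(\rho-1+\eps)N$, a contradiction.
\end{proof}

\begin{proof}[Proof of the lower bound]
Fix $\delta>0$. We show that $\RD(C_n;s)\ge(\frac{2q}{q-1}-\delta)s$ for every even $n$, once $s$ is large in terms of $\delta$.
If $q\ge1+2/\delta$, this follows from Observation~\ref{obs:forest}. So we may treat $q$ as a constant.

Let $a\ge3$ be a constant, and obtain $S$ from $K_{a,a}$ by replacing each edge with a path of length $q$.
Then $S$ has $t=2a+(q-1)a^2$ vertices and $m=qa^2$ edges.
Let $G$ be a graph of maximum degree at most $\Delta$, where $\Delta$ is large. Label its vertices independently and uniformly with elements of $V(S)$.
The probability that a given vertex has more than $\Delta/t+\Delta^{2/3}$ neighbors with a given label is at most $\exp(-2\Delta^{1/3})$.
Each such event is mutually independent of all but at most $t\Delta^2$ others. By the Lov\'asz Local Lemma, some labeling avoids them all.

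The $t!$ permutations of $V(S)$ give $t!$ copies of $S$, and each pair of labels is an edge in exactly $\mu=2m(t-2)!$ of them.
Let $L$ be the least multiple of $\mu$ with $L\ge\Delta/t+\Delta^{2/3}+1$. Take each of the copies $L/\mu$ times.
This gives $L\binom t2/m$ copies, which cover each pair of labels exactly $L$ times.
By K\H{o}nig's theorem, the edges of $G$ between two label classes split into $L$ matchings. Assign one of these matchings to each copy covering that pair.
The edges assigned to one copy form one color class.
By Vizing's theorem, the edges whose ends have equal labels split into $L$ matchings, which we take as further color classes.

Consider a cycle in the color class of a copy of $S$.
No vertex has two neighbors with the same label in this class. So the labels along the cycle form a closed walk in the copy that never reverses its direction.
Such a walk traverses whole threads and corresponds to a closed walk in $K_{a,a}$.
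Its length is thus divisible by $2q$, and so differs from $n$.

The number of colors used is at most
\[
L\Big(1+\frac{t^2}{2m}\Big)=\Big(\frac{q-1}{2q}+\frac1{qa}+\frac1t+o(1)\Big)\Delta
\]
as $\Delta\to\infty$. For $\Delta=\lceil(\frac{2q}{q-1}-\delta)s\rceil$ this is at most $s$, if first $a$ and then $s$ are chosen large enough.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The upper bound is contained in Theorem~\ref{thm:many}.
A graph of maximum degree at most $2s$ is a subgraph of a $2s$-regular graph. By Petersen's $2$-factor theorem it therefore splits into $s/2$ graphs of maximum degree at most $4$.
By Theorem~\ref{thm:two}, each of them has a $2$-coloring without a monochromatic $C_n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:odd} (Odd cycles)}

The lower bound is Observation~\ref{obs:odd}.
We have $10\,I_4(0.051)>1.42>\ln4$.
So Lemma~\ref{lem:host} gives an admissible graph $G$ on $N$ vertices with $\Delta(G)\le20$, in which every partition into four parts has at least $(0.51-o(1))N$ edges inside the parts.
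Let $\eps=1/1000$.
It suffices to show that every spanning subgraph $F$ of $G$ without a copy of $C_n$ has a bipartition with at most $(1/4+\eps+o(1))N$ edges inside the parts.
Indeed, if both color classes had such a bipartition, their common refinement would contradict the choice of $G$.

Let $F'$ be given by Theorem~\ref{thm:structure}. A component of $F'$ with even period is bipartite.
A component $K$ with odd period has $p(K)\ge3$, and $p(K)$ divides the length of each thread.
So each thread has at least two inner vertices, and $K$ has at most $v(K)/2$ threads.
Put the branch vertices of $K$ on random sides and alternate sides along each thread, starting from one end.
A thread then has one edge inside a part with probability $1/2$, and none otherwise.
Hence $F'$ has a bipartition with at most $N/4$ of its edges inside the parts.

Let $F''$ be the union of the components of $F$ that contain a cycle. Then $F'\subseteq F''$, and $F''$ has at most $N/\log^2n$ components.
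In each of them that misses $F'$, put one vertex on an arbitrary side.
Place the remaining vertices of $F''$ one at a time, each opposite to a neighbor that is already placed.
The number of edges of $F''$ that neither lie in $F'$ nor are used in such a step is at most
\[
\sigma(F'')-\sigma(F')+N/\log^2n\le(\eps+o(1))N .
\]
The other components of $F$ are trees and can be split with no edge inside a part. This gives the required bipartition. \qed

\section{Conclusions}\label{sec:conclusions}

Maximum degree $5$ is necessary and sufficient to force a long even cycle with two colors.
With many colors, the degree needed is asymptotically between $2s$ and $4s$, and the constant is determined by the smallest non-divisor of $n/2$.

Our proofs require $n$ to be large. Since also $\RD(C_4)=5$, it is natural to ask whether $\RD(C_n)=5$ for every even $n\ge4$.
We also do not know whether Corollary~\ref{cor} holds for odd $s\ge3$. In that case the value is $2s$ or $2s+1$.

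The exact value for long odd cycles remains open. Every $4$-colorable graph is a union of two bipartite graphs, so a host must have chromatic number at least $5$.
For hosts of large girth, this ties the problem to the least maximum degree of graphs that have large girth and are not $4$-colorable.

\end{document}
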